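# Quasi-optimal parallel integrators for tree tensor networks without orthogonalization sweeps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Parallel integrators for dynamical low-rank approximation evolve all factors at the same time. On tree tensor networks, however, the versions with robust error bounds still pass sequentially through the tree in every step. Their bounds also grow with the number of sites and presuppose a small normal component of the vector field. We remove these three restrictions for Schrödinger equations with nearest-neighbor interactions. The integrator is time-evolving block decimation of arbitrary order, with plain SVD truncation and no re-orthogonalization. We prove that its error is controlled by the best low-rank approximation errors of the exact solution, with polynomial overhead in error and rank and no dependence on small singular values. For local observables on a chain, neither the bound nor the rank depends on the length of the chain. In particular, the infinite-system algorithm iTEBD runs in polynomial time whenever a Rényi entropy of order below one grows at most logarithmically. We also derive norm preservation up to the discarded weights and an a posteriori error bound. The proofs rest on inequalities that replace the orthogonality relations and are preserved by every truncation.

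**Key words.** dynamical low-rank approximation, tree tensor networks, parallel integrators, time-evolving block decimation

**MSC codes.** 65L70, 65F55, 65Y05, 81-08

## 1. Introduction

Dynamical low-rank approximation [12] evolves a large matrix or tensor through its low-rank factors. For matrices, the parallel basis-update & Galerkin (BUG) integrators of [3] and [13] solve the equations for all factors simultaneously. They have error bounds of order one and two that are robust to small singular values, and arbitrary order was reached in [10]. A matrix has only three factors. As pointed out in [13], the main benefit of parallelism should therefore come from tree tensor networks, where the number $n$ of factors is large.

Parallel BUG integrators for such networks exist at order one [4] and two [14]. Three obstacles remain for large $n$. First, orthogonalization and truncation are done by sequential sweeps through the tree. Second, the error constants involve the norm of the right-hand side, which grows with $n$ for a lattice Hamiltonian. Third, the bounds assume that the vector field is almost tangent to the low-rank manifold, which is not implied by low-rank approximability of the solution. Comparisons with best approximation ranks are known for other, sequential methods, see [7] for matrices and [2] for hierarchical tensors.

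A method that needs no sweeps has long been used in physics. It is time-evolving block decimation (TEBD) [26, 18], also called the simple update [11], together with its infinite-system version iTEBD [27]. Its justification relies on a canonical form that the first truncation destroys. The available bounds treat one compression of a canonical network [24, 20], and parallel codes add renormalization or regauging steps [23, 20]. Locally accurate networks with ranks independent of $n$ have been constructed in [6, 1], but those constructions do not concern this algorithm. We know of no error bound for repeated parallel truncation, and of no result that bounds the rank iTEBD needs by the entanglement of the exact solution.

This work provides such a theory. The contributions are:

- *Stability without sweeps.* The orthogonality relations of the canonical form can be weakened to inequalities that every update preserves exactly (Lemma 3.2).
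- *A quasi-optimal robust error bound.* This is the main result (Theorem 4.1). Suppose the exact solution has rank-$r$ approximation errors at most $\varepsilon_r$. Then a rank of order $M^2r$ gives a truncation error of at most $8M\varepsilon_r$, where $M$ bounds the number of updates that can influence the quantity of interest. On a chain, $M$ is at most quadratic in the number of time steps and independent of $n$. A polynomial complexity bound for iTEBD follows (Corollary 4.2).
- *Norm preservation and an a posteriori bound.* Norm and canonical form are preserved up to terms quadratic in the truncation tolerance $\vartheta$ (Theorem 5.1). On a chain, the local error after $k$ steps of size $h$ and order $p$ is $O(h^p+k\vartheta)$, uniformly in $n$ (Theorem 6.1).

The algorithm is not new, and some tools are borrowed. Lemmas 2.1 and 2.2 are known in substance [15, 5]. The local distance in Section 4 is modeled on Uhlmann's formula for the fidelity [22]. The fact that truncation to a generous rank is almost non-expansive toward low-rank targets is familiar from sparse recovery [17]. Lemma 6.2 uses the description of networks by completely positive maps [8].

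Section 2 collects the background, and Section 3 states the integrator and its invariant. Section 4 proves the main theorem. Sections 5 and 6 treat norm preservation and the a posteriori bound. Section 7 shows by an example that sweeps destroy the latter bound.

## 2. Background

### 2.1. Tree tensor networks

Fix a tree with vertex set $V$, $n=|V|\ge2$, and maximal degree $\Delta$. Each vertex carries a physical space $\mathbb C^d$. We consider

$$i\dot A(t)=HA(t),\qquad H=\sum_e H_e,\qquad \|A(0)\|=1, \tag{2.1}$$

for $A(t)\in\bigotimes_{v\in V}\mathbb C^d$, where $H_e$ is Hermitian and acts on the two endpoints of the edge $e$. The Frobenius, spectral and trace norms are written $\|\cdot\|$, $\|\cdot\|_2$ and $\|\cdot\|_1$. A *contraction* is a matrix of spectral norm at most one.

A *window* is a nonempty connected set $X\subset V$. We write $\partial X$ for the set of edges leaving $X$, and $N_\ell(X)$ for the set of vertices within distance $\ell$ of $X$. Behind each $e\in\partial X$ lies one component of $V\setminus X$, called a *branch*. With $b=\Delta+1$, we have $|\partial X|\le b|X|$ and $|N_\ell(X)|\le b^\ell|X|$.

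The reduced density matrix of $A(t)$ on $X$ is $\rho_X(t)$. Removing an edge $e$ splits $V$ in two and defines a matricization of a tensor $A$. The error of its best rank-$r$ approximation is denoted by $\varepsilon^e_r(A)$.

We store networks in the inverse canonical gauge of [19, 16]. A *network* $Y$ has a positive diagonal matrix $\Lambda_e\in\mathbb R^{r_e\times r_e}$ on each edge and a core $G_v$ at each vertex. The core has one physical index, and a bond index of dimension $r_e$ for each edge $e$ at $v$. Let $\mathrm{Mat}_e$ be the matricization with the bond index $e$ as column index, and put

$$T_{v,e}=\mathrm{Mat}_e(G_v)\Lambda_e^{-1}.$$

The *window tensor* $Y_X$ is obtained by joining the cores in $X$, with $\Lambda_e^{-1}$ inserted on each edge inside $X$. It has the physical indices of $X$ and the bond indices of $\partial X$. The tensor represented by the network is $Y_V$. If $e\in\partial X$ leads to $v\notin X$, then

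$$Y_{X\cup\{v\}}=T_{v,e}Y_X, \tag{2.2}$$

where $T_{v,e}$ acts on the bond index $e$.

The network is *canonical* if all $T_{v,e}$ have orthonormal columns and all $\|\Lambda_e\|=1$. Every tensor of norm one has a canonical representation [25, 18]. Local quantities are read off from the window alone, by a partial trace over its bond indices:

$$\varrho_X=\|Y_X\|^{-2}\,\mathrm{tr}_{\partial X}(Y_XY_X^*). \tag{2.3}$$

For a canonical network, this is the reduced density matrix of $Y_V$. We allow $r_e=0$. If $Y_X=0$, then $\varrho_X$ may be any density matrix.

### 2.2. Splitting methods and locality

Partition the edges into matchings $E_1,\dots,E_\Delta$ and put $H^{(m)}=\sum_{e\in E_m}H_e$. A splitting method with $s$ *layers* and real coefficients $a_j$ is

$$S(h)=S_s(h)\cdots S_1(h),\qquad S_j(h)=e^{-iha_jH^{(m_j)}}=\prod_{e\in E_{m_j}}e^{-iha_jH_e}.$$

The factors on the right are called *gates*. The method has order $p\geq 1$ if $S(h)=e^{-ihH}+O(h^{p+1})$ for every choice of the matrices $H^{(m)}$. Then each matching occurs in some layer. Such methods exist for every $p$ [21].

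**Assumptions.** Throughout, $\|H_e\|_2\le J$ for all $e$, the splitting has order $p$, and $0<h\le1$. The initial network is canonical and represents $A(0)$.

We write $t_k=kh$. Constants $C$ may change from line to line. Unless stated otherwise, they depend only on $J$, $\Delta$ and the splitting method.

The next two lemmas express the locality of (2.1). We include proofs for completeness. Put $\lambda=4b^2$ and $c_0=4J\Delta\lambda$.

**Lemma 2.1** (cf. [15]). *Let $X\subset\Omega$ be windows such that all vertices outside $\Omega$ have distance at least $\ell\ge1$ from $X$. For an operator $O$ on $X$, let $O(t)=e^{itH}Oe^{-itH}$. Define $O_\Omega(t)$ in the same way with $H_\Omega=\sum_{e\subset\Omega}H_e$. Then*

$$\|O(t)-O_\Omega(t)\|_2\le|\partial\Omega|\,\lambda^{-\ell}e^{c_0|t|}\|O\|_2 .$$

*Proof.* It suffices to take $t\ge0$. For an edge $f$, put $g=[H_f(-t),O]$ and $\gamma_f(t)=\|g\|_2=\|[H_f,O(t)]\|_2$. Let $K$ be the sum of $H_{f'}(-t)$ over the edges $f'$ adjacent to $f$. The Jacobi identity gives

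$$\dot g=-i[K,g]+i[H_f(-t),[K,O]].$$

The first term preserves the norm, so $\gamma_f(t)\le\gamma_f(0)+2J\sum_{f'}\int_0^t\gamma_{f'}$. Hence $\gamma=\max_f\lambda^{\mathrm{dist}(f,X)}\gamma_f$ satisfies $\gamma(t)\le2J\|O\|_2+c_0\int_0^t\gamma$, and therefore $\gamma(t)\le2J\|O\|_2e^{c_0t}$.

By Duhamel's formula, $\|O(t)-O_\Omega(t)\|_2\le\sum_{f\in\partial\Omega}\int_0^t\gamma_f$. These edges have distance at least $\ell-1$ from $X$, and the bound follows. ∎

**Lemma 2.2** (cf. [5]). *For every window $X$, there is a tensor product $W$ of unitaries on the branches of $X$ such that*

$$\|S(h)-We^{-ihH}\|_2\le C|X|h^{p+1}.$$

*Proof.* We have $iS'(\tau)=\sum_eK_e(\tau)S(\tau)$ with

$$K_e=\sum_{j:\,e\in E_{m_j}}a_j(S_s\cdots S_{j+1})H_e(S_s\cdots S_{j+1})^*.$$

Only gates inside $N_s(e)$ contribute to $K_e$. Hence $K_e$ acts on $N_s(e)$, and its $p$th derivative is bounded by $C$.

The order condition gives $\sum_eK_e(\tau)=H+O(\tau^p)$, so the Taylor polynomials of degree $p-1$ of the $K_e$ sum to $H$. The Taylor remainders $F_e$ are Hermitian, act on $N_s(e)$, and satisfy

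$$\sum_eK_e=H+\sum_eF_e,\qquad \|F_e(\tau)\|_2\le Ch^p\quad(0\le\tau\le h).$$

The unitary $\Phi(\tau)=e^{-i(h-\tau)H}S(\tau)e^{ihH}$ solves

$$i\Phi'=\sum_e\widetilde F_e\Phi,\qquad\Phi(0)=I,\qquad\widetilde F_e=e^{-i(h-\tau)H}F_ee^{i(h-\tau)H}.$$

Let $\ell(e)$ be the distance from $N_s(e)$ to $X$. If $\ell(e)=0$, put $\widehat F_e=0$. Otherwise $N_s(e)$ lies in a branch $\Omega$, and we define $\widehat F_e$ like $\widetilde F_e$ with $H_\Omega$ in place of $H$. In both cases $\|\widetilde F_e-\widehat F_e\|_2\le Ch^p\lambda^{-\ell(e)}$, using Lemma 2.1 in the second. At most $b^{\ell+s+1}|X|$ edges have $\ell(e)=\ell$, so these errors sum to at most $C|X|h^p$.

The propagator $W$ of $\sum_e\widehat F_e$ over $[0,h]$ is a product over the branches. Duhamel's formula gives $\|\Phi(h)-W\|_2\le C|X|h^{p+1}$. ∎

## 3. Parallel integrators without sweeps

### 3.1. The algorithm

One time step runs through the layers $j=1,\dots,s$. In layer $j$, the following *update* is performed for all edges $e=\{u,v\}\in E_{m_j}$ in parallel, with the gate $U=e^{-iha_jH_e}$.

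1. **Evolve.** Form $\Theta=UY_e$. Here $Y_e=T_{u,e}\Lambda_eT_{v,e}^\top$ is viewed as a matrix whose rows belong to $u$ and whose columns belong to $v$.
2. **Truncate.** Compute an SVD $\Theta=P\Sigma Q^\top$ with singular values $\sigma_1\ge\sigma_2\ge\cdots$, continued by zeros. Keep $r'$ positive leading singular values, which gives $\Theta_1=P_1\Sigma_1Q_1^\top$.
3. **Store.** Set $\Lambda_e=\Sigma_1$, $\mathrm{Mat}_e(G_u)=P_1\Sigma_1$ and $\mathrm{Mat}_e(G_v)=Q_1\Sigma_1$.

We consider three rules for the new rank $r'$:

- *Fixed rank $\chi$:* take $r'=\min(\chi,\operatorname{rank}\Theta)$.
- *Threshold $\theta>0$:* keep the singular values above $\theta$.
- *Tolerance $\vartheta$:* take the smallest $r'$ with $\|\Theta-\Theta_1\|\le\vartheta$.

The network is never re-orthogonalized.

### 3.2. Computational costs

An update reads and writes only $G_u$, $G_v$ and $\Lambda_e$. The updates of a layer are therefore independent, and one time step takes $s$ parallel rounds for every $n$. For fixed $d$ and ranks at most $\chi$, an update costs $O(\chi^3)$ operations on a chain. On a general tree it costs $O(\chi^{\Delta+1})$, after QR decompositions of the two cores.

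Writing $G_v$ as $\Gamma_v$ with all adjacent $\Lambda_e$ absorbed gives Vidal's formulation [26, 27]. It is customary there to normalize $\Sigma_1$. Under the fixed-rank rule, this multiplies each $Y_X$ by a positive number and leaves $\varrho_X$ unchanged. On a chain, the division by $\Lambda_e$ can be avoided [9].

### 3.3. Subcanonical networks

**Definition 3.1.** A network is *subcanonical* if all $T_{v,e}$ are contractions and all $\|\Lambda_e\|\le1$.

For such a network and windows $X\subset X'$, repeated use of (2.2) gives

$$Y_{X'}=\Big(\bigotimes_{e\in\partial X}R_e\Big)Y_X. \tag{3.1}$$

Each $R_e$ is a contraction acting on the bond index $e$. It is built from the matrices $T_{v,f}$ with $v\in X'\setminus X$ and $f$ pointing toward $X$. In particular, $\|Y_X\|\le\|G_v\|\le1$ for $v\in X$.

**Lemma 3.2.** *An update at $e=\{u,v\}$, with any unitary gate and any $r'$, maps a subcanonical network $Y$ to a subcanonical network $Y'$. The matrices $T'_{u,e}$ and $T'_{v,e}$ have orthonormal columns, and $Y'_e=\Theta_1$. For every window $X\supset e$,*

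$$\|Y'_X-UY_X\|\le\|\Theta-\Theta_1\|. \tag{3.2}$$

*Proof.* By construction, $T'_{u,e}=P_1$, $T'_{v,e}=Q_1$, $Y'_e=\Theta_1$ and $\|\Lambda'_e\|\le\|Y_e\|\le1$.

Let $f\ne e$ be another edge at $u$. Since $P_1\Sigma_1=\Theta\overline{Q_1}$, the new core is obtained by applying $Q_1^*$ to the column index of $\Theta$. By (2.2),

$$G'_u=Q_1^*\,U\,T_{v,e}\,G_u .$$

The three factors are contractions, and none of them acts on the bond index $f$. Hence $\mathrm{Mat}_f(G'_u)=K\,\mathrm{Mat}_f(G_u)$ with a contraction $K$. As $\Lambda_f$ is unchanged, $T'_{u,f}=KT_{u,f}$ is a contraction. The same argument applies to $v$, and nothing else has changed.

Finally, apply (3.1) to $e\subset X$. The contractions there are the same before and after the update, and they commute with $U$. This gives (3.2). ∎

All networks computed by the integrator are thus subcanonical.

## 4. Robust error bound

Fix a window $X$ and a number of steps $k\geq1$. Put

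$$w=|N_{sk}(X)|,\qquad M=skw,\qquad\mu=d^{2s}.$$

Always $w\le n$. On a chain, also $w\le|X|+2sk$. The approximability of the exact solution is measured by

$$\varepsilon_r=\max\{\varepsilon^e_r(A(t_j)):\ 0\le j<k,\ e\subset N_{sk}(X)\}.$$

The main result is as follows.

**Theorem 4.1.** *Let $\varrho_X$ be computed by $k$ steps of the integrator, and let $r\ge1$.*

*(a) With a fixed rank $\chi\ge8\mu M^2r$,*

$$\|\varrho_X-\rho_X(t_k)\|_1\le Cwt_kh^p+8M\varepsilon_r .$$

*(b) With a threshold $\theta$,*

$$\|\varrho_X-\rho_X(t_k)\|_1\le2\eta_r,\qquad\eta_r=Cwt_kh^p+\sqrt2M(\varepsilon_r^2+\mu r\theta^2)^{1/2}.$$

*Moreover, every rank computed at an edge meeting $X$ is at most $\mu r+(\varepsilon_r+\eta_r)^2/\theta^2$.*

*For $X=V$, the same bounds hold for $\|Y_V-A(t_k)\|$. The constant $C$ does not depend on $n$, on $t_k$, on the ranks, or on singular values.*

Part (b) holds for all $r$ at once, so the method need not know $r$. If $\varepsilon=\theta\sqrt{\mu r}$ is at least $\max(\varepsilon_r,h^{p+1})$, the error is $O(M\varepsilon)$ and the ranks are $O(\mu M^2r)$. The splitting term has order $p$ for fixed $n$. On a chain, it has order $p-1$ uniformly in $n$.

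**Corollary 4.2.** *Consider a chain, and let $p\ge2$, $t\ge1$, $0<\eta\le1$ and $0<\alpha<1$. Suppose that on $[0,t]$ the Rényi entropy of order $\alpha$ of the exact solution is at most $\mathcal S$ across every edge. That is, the singular values satisfy $\sum_i\sigma_i^{2\alpha}\le e^{(1-\alpha)\mathcal S}$. Take*

$$k=\big\lceil C\,t\,(t^2/\eta)^{1/(p-1)}\big\rceil,\qquad\chi=\big\lceil C\,e^{\mathcal S}k^4(k^2/\eta)^{2\alpha/(1-\alpha)}\big\rceil$$

*and $h=t/k$. Then $\|\varrho_X-\rho_X(t)\|_1\le\eta$ for all windows with $|X|\le m$. Here $C$ also depends on $d$, $m$ and $\alpha$, but not on $n$.*

To prove the theorem, we need an error measure that is local and also accounts for the norm lost in truncations. An *extension* of a window $X$ is a product $R=\bigotimes_{e\in\partial X}R_e$, where $R_e$ is a contraction from $\mathbb C^{r_e}$ to the physical space of the branch behind $e$. For $X=V$, the only extension is $R=I$. For a subcanonical network $Y$ and a tensor $A$ of norm one, define

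$$D_X(Y,A)=\min_R\big(2-2\operatorname{Re}\langle A,RY_X\rangle\big)^{1/2}.$$

**Lemma 4.3.** *The local distance has the following properties.*

1. *If $X\subset X'$, then $D_X(Y,A)\le D_{X'}(Y,A)$.*
2. *If $W$ is a product of unitaries on the branches of $X$, then $D_X(Y,WA)=D_X(Y,A)$.*
3. *If $\|A'\|=1$, then $D_X(Y,A')\le D_X(Y,A)+\|A-A'\|$.*
4. *If $\rho_X$ is the reduced density matrix of $A$, then $\|\varrho_X-\rho_X\|_1\le2D_X(Y,A)$. Also, $\|Y_V-A\|\le D_V(Y,A)$.*

*Proof.* By (3.1), an extension of $X'$ applied to $Y_{X'}$ equals an extension of $X$ applied to $Y_X$. This proves 1. Property 2 holds because $R\mapsto WR$ is a bijection of the extensions.

For $\|\Phi\|\le1$, the number $(2-2\operatorname{Re}\langle A,\Phi\rangle)^{1/2}$ is the Euclidean distance between $(A,0)$ and $(\Phi,\sqrt{1-\|\Phi\|^2})$. This proves 3 and the second part of 4.

For the first part of 4, we may assume $D=D_X(Y,A)<1$, since the left side is at most 2. Take an optimal $R$ and complete it to the isometry $\widehat R=\binom{R}{(I-R^*R)^{1/2}}$. The unit vectors $\Phi=\widehat RY_X/\|Y_X\|$ and $\widehat A=(A,0)$ have reduced density matrices $\varrho_X$ and $\rho_X$. Since $\|Y_X\|\le1$, we have $\operatorname{Re}\langle\widehat A,\Phi\rangle\ge1-D^2/2$, that is, $\|\Phi-\widehat A\|\le D$. Hence $\|\Phi\Phi^*-\widehat A\widehat A^*\|_1\le2D$, and a partial trace does not increase the trace norm. ∎

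The next lemma bounds the effect of one update. The previous error enters (4.2) with the factor one, and the discarded norm is replaced by only $r$ of the discarded singular values.

**Lemma 4.4.** *Let an update with gate $U$ at an edge $e\subset X$ map a subcanonical network $Y$ to $Y'$. Let $r\ge1$, $D=D_X(Y,A)$ and $\varepsilon=\varepsilon_r^e(UA)$. Then the singular values of $\Theta$ satisfy*

$$\Big(\sum_{i>r}\sigma_i^2\Big)^{1/2}\le\varepsilon+D, \tag{4.1}$$

*and*

$$D_X(Y',UA)\le D+\sqrt2\,\kappa,\qquad\kappa^2=\varepsilon^2+\sum_{i=r'+1}^{r'+r}\sigma_i^2 . \tag{4.2}$$

*Proof.* Let $e=\{u,v\}$, and let $R$ be optimal for $D$. By (3.1), there are contractions $R_u$ and $R_v$ such that, as matrices across $e$,

$$RY_X=R_uY_eR_v^\top,\qquad RY'_X=R_u\Theta_1R_v^\top .$$

They act as the identity on the physical indices of $u$ and $v$. Therefore $URY_X=R_u\Theta R_v^\top$.

We pull the reference tensor back to the two cores by setting $\widetilde A=R_u^*(UA)\overline{R_v}$. Then

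$$\operatorname{Re}\langle\widetilde A,\Theta\rangle=\operatorname{Re}\langle A,RY_X\rangle=1-D^2/2 .$$

Both $\widetilde A$ and $\Theta$ have norm at most one, so $\|\widetilde A-\Theta\|\le D$.

Contractions do not increase singular values. Hence there is an orthogonal projector $\Pi$ of rank at most $r$ with $\|\widetilde A\Pi^\perp\|\le\varepsilon$, where $\Pi^\perp=I-\Pi$. Put

$$x=\|(\widetilde A-\Theta)\Pi\|,\qquad y=\|(\widetilde A-\Theta)\Pi^\perp\|,\qquad x^2+y^2\le D^2 .$$

Then $\|\Theta\Pi^\perp\|\le\varepsilon+y$, which proves (4.1).

Write $\Theta-\Theta_1=P_\perp\Theta$ with the projector $P_\perp=I-P_1P_1^*$. By Ky Fan's inequality, $a=\|P_\perp\Theta\Pi\|$ satisfies $a^2\le\sum_{i=r'+1}^{r'+r}\sigma_i^2$. Consequently,

$$\begin{aligned}
\operatorname{Re}\langle\widetilde A,\Theta-\Theta_1\rangle&=\operatorname{Re}\langle P_\perp\widetilde A\Pi,P_\perp\Theta\Pi\rangle+\operatorname{Re}\langle P_\perp\widetilde A\Pi^\perp,P_\perp\Theta\Pi^\perp\rangle\\
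&\le(a+x)a+\varepsilon(\varepsilon+y)\le\kappa^2+\kappa D .
\end{aligned}$$

The bonds in $\partial X$ are unchanged, so $R$ is also an extension for $Y'$. It follows that

$$D_X(Y',UA)^2\le2-2\operatorname{Re}\langle\widetilde A,\Theta_1\rangle\le D^2+2\kappa D+2\kappa^2\le(D+\sqrt2\kappa)^2 .\qquad∎$$

*Proof of Theorem 4.1.* Let $Y^\ell$ be the network after $\ell$ layers, for $0\le\ell\le sk$. For $\ell=js+i$ with $0\le i<s$, define

$$A^\ell=S_i\cdots S_1A(t_j),\qquad X_\ell=N_{sk-\ell}(X),\qquad D_\ell=D_{X_\ell}(Y^\ell,A^\ell).$$

The windows $X_\ell$ shrink to $X$, and $D_0=0$ by Lemma 4.3(1). Put $D_*=\max_\ell D_\ell$ and $\widehat r=\mu r$.

*Approximability within a step.* A gate on $e$ is a sum of $d^2$ product operators, so it multiplies the rank across $e$ by at most $d^2$. Gates on other edges do not change the singular values across $e$. Applying the gates to a best rank-$r$ approximation of $A(t_j)$ shows the following. For $j<k$ and $e\subset X_0$, every tensor that occurs between $A(t_j)$ and $S(h)A(t_j)$ has $\varepsilon^e_{\widehat r}\le\varepsilon_r$.

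*One layer.* Consider layer $\ell+1$. Call an update *relevant* if its edge meets $X_{\ell+1}$. There are at most $w$ of these. Let $X'$ be the union of $X_{\ell+1}$ and their edges. Then $X'\subset X_\ell$, so $D_{X'}(Y^\ell,A^\ell)\le D_\ell$.

Since the layer is a matching, all its other edges are disjoint from $X'$. Their updates do not change $Y_{X'}$, and their gates act within branches of $X'$. By Lemma 4.3(2), they do not change $D_{X'}$.

We apply (4.2) with rank $\widehat r$ to the relevant updates, one after another, and then Lemma 4.3(1). This yields

$$D_{X_{\ell+1}}(Y^{\ell+1},S_{i+1}A^\ell)\le D_\ell+\sqrt2\,w\kappa_*,$$

where $\kappa_*^2$ is the maximum of $\varepsilon_r^2+\sum_{\iota=r'+1}^{r'+\widehat r}\sigma_\iota^2$ over all relevant updates of all layers. In addition, (4.1) applied to the window $e\subset X_\ell$ shows that each relevant update satisfies

$$\sum_{\iota>\widehat r}\sigma_\iota^2\le(\varepsilon_r+D_*)^2 . \tag{4.3}$$

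*End of a step.* After the last layer of a step, we replace the reference $S(h)A(t_j)$ by $A(t_{j+1})$. By Lemma 2.2 and Lemma 4.3(2,3), this increases the distance by at most $Cwh^{p+1}$. Summing over all layers gives

$$D_*\le Cwt_kh^p+\sqrt2M\kappa_* . \tag{4.4}$$

*Threshold rule.* Here $\kappa_*^2\le\varepsilon_r^2+\widehat r\theta^2$, so $D_*\le\eta_r$. By (4.3), $(r'-\widehat r)\theta^2\le(\varepsilon_r+\eta_r)^2$. This is the rank bound.

*Fixed-rank rule.* Either nothing is discarded, or $r'=\chi\ge\widehat r$. In the second case, the ordering of the singular values and (4.3) give

$$\sum_{\iota=\chi+1}^{\chi+\widehat r}\sigma_\iota^2\le\frac{\widehat r}{\chi}\sum_{\iota=\widehat r+1}^{\widehat r+\chi}\sigma_\iota^2\le\frac{(\varepsilon_r+D_*)^2}{8M^2}.$$

Inserting this into (4.4), we obtain

$$D_*\le Cwt_kh^p+\sqrt2M\varepsilon_r+\tfrac12(\varepsilon_r+D_*).$$

Hence $D_*\le2Cwt_kh^p+4M\varepsilon_r$. In both cases, Lemma 4.3(4) completes the proof. ∎

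*Proof of Corollary 4.2.* Put $B=e^{(1-\alpha)\mathcal S}$. Then $\sigma_{r+1}^{2\alpha}\le B/r$, and so

$$\varepsilon_r^2\le\sigma_{r+1}^{2(1-\alpha)}B\le(e^{\mathcal S}/r)^{(1-\alpha)/\alpha}.$$

On a chain, $w\le Ck$ and $M\le Ck^2$. The first term in Theorem 4.1(a) is at most $Ct^{p+1}k^{1-p}$, which is at most $\eta/2$ for the stated $k$. The second is at most $\eta/2$ for $r=\lceil e^{\mathcal S}(16M/\eta)^{2\alpha/(1-\alpha)}\rceil$. The stated $\chi$ is at least $8\mu M^2r$. ∎

**Remark 4.5** (infinite chains). The result $\varrho_X$ depends only on the data in $N_{sk}(X)$. For product initial data, it is therefore the same on the infinite chain as on every sufficiently long finite chain. With two-periodic data, the algorithm stores just two cores and is iTEBD. Theorem 4.1 and Corollary 4.2 thus hold for iTEBD. Here $\rho_X$ is the limit over finite chains, which exists by Lemma 2.1, and $\varepsilon_r$ and the entropies are the upper limits. The total cost is polynomial in $e^{\mathcal S}$, $t$ and $1/\eta$.

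**Remark 4.6** (circuits). The same proof, without the splitting term, applies to any circuit of $L$ layers of nearest-neighbor gates. Let $M=L|N_L(X)|$, and let $\varepsilon_r$ refer to the exact states after each layer. Then $\chi\ge8M^2r$ gives an error of at most $8M\varepsilon_r$. Vidal's simulation theorem [25] for states of exactly bounded rank thus persists under inverse-polynomial approximation errors, and for the parallel algorithm.

## 5. Norm preservation up to the discarded weights

In Sections 5 and 6 the truncation rule is arbitrary, and $\vartheta$ is an upper bound for $\|\Theta-\Theta_1\|$ over all updates. The deviation from canonical form is measured by

$$q_{v,e}=\|\Lambda_e(I-T_{v,e}^*T_{v,e})\Lambda_e\|_1=\|\Lambda_e\|^2-\|G_v\|^2 .$$

The two expressions agree because $T_{v,e}$ is a contraction. Put

$$\Gamma=sk\vartheta^2\max_v|N_{sk}(v)|.$$

Always $\Gamma\le skn\vartheta^2$. On a chain, also $\Gamma\le3(sk\vartheta)^2$.

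**Theorem 5.1.** *After $k$ steps, every window $X$ and every pair $v\in e$ satisfy*

$$1-|X|\Gamma\le\|Y_X\|^2\le1,\qquad\sum_{j=0}^kq_{v,e}(t_j)\le\Gamma .$$

*Proof.* We first bound the loss of norm when a window grows. Let $e\in\partial X$ lead to $v\notin X$. By (3.1), $\mathrm{Mat}_e(Y_X)=K\Lambda_e$ with a contraction $K$. With $F=(I-T_{v,e}^*T_{v,e})^{1/2}$, equation (2.2) gives

$$0\le\|Y_X\|^2-\|Y_{X\cup\{v\}}\|^2=\|K\Lambda_eF^\top\|^2\le\|F\Lambda_e\|^2=q_{v,e}. \tag{5.1}$$

Fix $o\in X$, and let $e(v)$ be the edge from $v$ toward $o$. Iterating (5.1) yields

$$\|G_o\|^2-\|Y_X\|^2\le q(X):=\sum_{v\in X\setminus\{o\}}q_{v,e(v)} . \tag{5.2}$$

Next, consider an update at $f=\{v,x\}$. It gives

$$\|G'_v\|^2=\|\Lambda'_f\|^2=\|Y_f\|^2-\|\Theta-\Theta_1\|^2 .$$

By (5.1), $\|G_v\|^2$ decreases by an amount between $0$ and $q_{x,f}+\vartheta^2$. Each $q_{v,e}$ with $e\ne f$ increases by the same amount, while $q_{v,f}$ is reset to zero. Updates at edges not containing $v$ leave $q_{v,e}$ unchanged. Defects thus move away from the place where they were created and never turn back.

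Let $\bar q_{v,e}(\ell)$ be the sum of all increments of $q_{v,e}$ during the first $\ell$ layers. Initially $q_{v,e}=0$, so this is the current value plus all values erased by resets. During these layers, the updates at $f=\{v,x\}$ lower $\|G_v\|^2$ by a total of at most $\bar q_{x,f}(\ell-1)+\ell\vartheta^2$. Hence

$$\bar q_{v,e}(\ell)\le\sum_{f=\{v,x\}\ne e}\big(\bar q_{x,f}(\ell-1)+\ell\vartheta^2\big).$$

By induction, $\bar q_{v,e}(\ell)\le\ell\vartheta^2n_{v,e}(\ell)$. Here $n_{v,e}(\ell)$ counts the vertices other than $v$ that lie within distance $\ell$ of $v$ and on its side of $e$. Summing over all edges $f$ at $v$ gives, in the same way, $1-\|G_v\|^2\le\ell\vartheta^2|N_\ell(v)|$.

For $\ell=sk$, both bounds are at most $\Gamma$. Every edge is updated in every step, so the values $q_{v,e}(t_j)$ consist of disjoint sets of increments. This proves the second claim. The first then follows from (5.2). ∎

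## 6. A posteriori error bound

When the discarded singular values are monitored, the full order $p$ can be certified uniformly in $n$. Put

$$\ell_0=\lceil\log_2(|X|e^{c_0t_k})\rceil,\qquad\nu=|N_{\ell_0}(X)|.$$

Unlike $w$, the number $\nu$ does not grow as $h\to0$ at a fixed final time.

**Theorem 6.1.** *After $k$ steps, every window $X$ satisfies*

$$\|\varrho_X-\rho_X(t_k)\|_1\le C\nu\,(t_kh^p+k\vartheta+\Gamma).$$

*In particular, on a chain of any length,*

$$\|\varrho_X-\rho_X(t_k)\|_1\le C(|X|+t_k)(t_kh^p+k\vartheta).$$

Fix $o\in X$. For an operator $B$ on a window $Z\ni o$, write $\langle B\rangle_Z=\langle Y_Z,BY_Z\rangle$. These values depend on $Z$, because the network is not canonical. The next lemma shows that they are all close to the expectations in a single mixed state.

**Lemma 6.2.** *For a subcanonical network, there is a positive semidefinite matrix $\omega$ on the full physical space, with $\operatorname{tr}\omega\le1$, such that*

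$$|\operatorname{tr}(\omega B)-\langle B\rangle_Z|\le q(Z)\|B\|_2$$

*for all windows $Z\ni o$ and all operators $B$ on $Z$. For a canonical network, $\omega=Y_VY_V^*$.*

*Proof.* Root the tree at $o$. For $v\ne o$, put $T_v=T_{v,e(v)}$ and choose any density matrix $\pi_v$ on the physical space of the subtree rooted at $v$. Starting from the leaves, define

$$\mathcal E_v(\xi)=\Big(\mathrm{id}\otimes\bigotimes_{x\text{ child of }v}\mathcal E_x\Big)(T_v\xi T_v^*)+\operatorname{tr}\big((I-T_v^*T_v)\xi\big)\pi_v .$$

These maps are completely positive and preserve the trace. Let $\omega$ be the result of applying the maps of the children of $o$ to the bond indices of $G_oG_o^*$. Then $\operatorname{tr}\omega=\|G_o\|^2$. In the canonical case, all second summands vanish.

Expand the definition at all vertices of $Z\setminus\{o\}$. Choosing the first summand each time gives $Y_ZY_Z^*$, with trace-preserving maps applied to its bond indices. All other terms are positive semidefinite. Hence

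$$\operatorname{tr}_{V\setminus Z}\omega-\operatorname{tr}_{\partial Z}(Y_ZY_Z^*)$$

is positive semidefinite. By (5.2), its trace is at most $q(Z)$. ∎

Let $\omega_j$ and $q_j$ refer to the network at time $t_j$. The local error is bounded as follows.

**Lemma 6.3.** *For an operator $B$ on a window $Z\ni o$ with $\|B\|_2\le1$,*

$$\big|\operatorname{tr}(\omega_{j+1}B)-\operatorname{tr}(\omega_je^{ihH}Be^{-ihH})\big|\le C|Z|(h^{p+1}+\vartheta)+q_{j+1}(Z)+q_j(N_s(Z)).$$

*Proof.* Consider a layer $S_i$, and let $Z'$ be the union of $Z$ and the edges of the layer that meet $Z$. After the layer, each added vertex is attached to $Z$ by an isometry, by Lemma 3.2. So $\langle B\rangle_Z=\langle B\rangle_{Z'}$ at that moment. By (3.2), this value differs by at most $2|Z|\vartheta$ from the value of $\langle S_i^*BS_i\rangle_{Z'}$ before the layer.

We repeat this argument backward through the $s$ layers. It shows that $\langle B\rangle_Z$ at $t_{j+1}$ differs by at most $C|Z|\vartheta$ from $\langle S(h)^*BS(h)\rangle_{Z''}$ at $t_j$, for some window $Z\subset Z''\subset N_s(Z)$. Now apply Lemma 6.2 at both times.

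Finally, the unitary $W$ of Lemma 2.2 for the window $Z$ commutes with $B$. Hence

$$\|S(h)^*BS(h)-e^{ihH}Be^{-ihH}\|_2\le C|Z|h^{p+1}.\qquad∎$$

*Proof of Theorem 6.1.* Let $O$ act on $X$ with $\|O\|_2\le1$. Since $\omega_0=A(0)A(0)^*$, Lady Windermere's fan takes the form

$$\operatorname{tr}(\omega_kO)-\operatorname{tr}(\rho_X(t_k)O)=\sum_{j=0}^{k-1}\Big[\operatorname{tr}\big(\omega_{j+1}O(\tau_j)\big)-\operatorname{tr}\big(\omega_je^{ihH}O(\tau_j)e^{-ihH}\big)\Big], \tag{6.1}$$

where $\tau_j=t_k-t_{j+1}$.

Write $O_\ell=O_{N_\ell(X)}$ in the notation of Lemma 2.1. For $\ell\ge\ell_0$ and $0\le\tau\le t_k$, that lemma gives

$$\|O(\tau)-O_\ell(\tau)\|_2\le|X|e^{c_0t_k}(4b)^{-\ell-1}\le(2b)^{-\ell-1}.$$

Thus $O(\tau)$ is the finite sum of $B_{\ell_0}=O_{\ell_0}$ and $B_\ell=O_\ell-O_{\ell-1}$ for $\ell>\ell_0$. The term $B_\ell$ acts on $N_\ell(X)$. Its norm is at most $\beta_\ell$, where $\beta_{\ell_0}=1$ and $\beta_\ell=2(2b)^{-\ell}$ otherwise. Moreover,

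$$\sum_{\ell\ge\ell_0}\beta_\ell|N_\ell(X)|\le\nu+2|X|\le3\nu .$$

We apply Lemma 6.3 to each $B_\ell(\tau_j)$ and sum over $j$. Theorem 5.1 gives $\sum_jq_j(Z)\le|Z|\Gamma$ for every window $Z\ni o$. Hence (6.1) is bounded in modulus by $C\nu(t_kh^p+k\vartheta+\Gamma)$.

By Lemma 6.2 and Theorem 5.1, both $\operatorname{tr}(\omega_kO)$ and $\operatorname{tr}(\varrho_XO)$ are within $|X|\Gamma$ of $\langle O\rangle_X$. Taking the supremum over $O$ proves the first bound.

On a chain, $\nu\le C(|X|+t_k)$. If $k\vartheta\le1$, then $\Gamma\le Ck\vartheta$. Otherwise the second bound is trivial, since its left side is at most 2. ∎

**Remark 6.4.** The $h$-dependent factor $w$ in the first term of Theorem 4.1(a) can be replaced by $\nu$, provided $\varepsilon_r$ is measured on the untruncated splitting solution. To see this, use that solution as the reference in the proof of Theorem 4.1, and bound its own error by Theorem 6.1 with $\vartheta=0$.

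## 7. An example

The absence of sweeps and the local formula (2.3) are both needed for Theorem 6.1. Take a chain of even length $n\geq4$ with $d=3$, and let

$$A(0)=\tfrac1{\sqrt2}\big(|0\cdots0\rangle+|1\cdots1\rangle\big).$$

Put $H_e=i(|22\rangle\langle11|-|11\rangle\langle22|)$ on the edges $\{2j-1,2j\}$ and $H_e=0$ on the others. Perform one step of size $h<\pi/4$ with $\chi=2$, using the Lie splitting that treats the edges $\{2j-1,2j\}$ first. The splitting is exact here. The nontrivial gates map $|11\rangle$ to $\cos h\,|11\rangle+\sin h\,|22\rangle$. The exact probability of level $0$ is $1/2$ at every site.

In the first layer, each $\Theta$ has singular values $(1,\cos h,\sin h)/\sqrt2$, and the last is discarded. In the second layer, the singular values are $(1,\cos^2h)/\sqrt2$. At an interior site, (2.3) gives the probability $1/(1+\cos^4h)=1/2+O(h^2)$, for every $n$.

In contrast, the full tensor is

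$$Y_V=\tfrac1{\sqrt2}\big(|0\cdots0\rangle+(\cos h)^{n/2}|1\cdots1\rangle\big).$$

After normalization, it gives the probability $1/(1+\cos^nh)$, which tends to $1$ as $n\to\infty$.

The same normalized tensor results if canonical form is restored after every update. The singular values at each nontrivial gate are then proportional to $(1,\gamma\cos h,\gamma\sin h)$ with some $\gamma\le1$, and the last is again discarded. All discarded norms are at most $h$, yet the local error tends to $1/2$. Sweeps pass the effect of every truncation to every site, and so no bound of the form in Theorem 6.1 can hold for them.

## 8. Conclusion and outlook

For nearest-neighbor Schrödinger equations on trees, an integrator of any order can be run with a fixed number of parallel rounds per step and without orthogonalization. Its error is robust to small singular values and requires no assumption on normal components. Error and rank are bounded in terms of best approximations of the exact solution. For local observables on chains, these bounds are independent of the number of sites, which gives a convergence and complexity theory for iTEBD.

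The results have limitations. The analysis assumes exact arithmetic. The overhead $M^2$ in the rank grows polynomially with the number of steps, and we do not claim that its exponent is optimal. On trees with exponentially growing neighborhoods, $w$ soon reaches $n$, so Theorem 4.1 is then polynomial in $n$ rather than uniform. Long-range interactions, general right-hand sides as treated by BUG integrators, and networks with loops are not covered. The proof that updates preserve the subcanonical inequalities does not use the absence of loops, which makes the last case a natural next step.
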